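\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theoremn}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Km}{\operatorname{Km}}
\newcommand{\M}{\overline{M}}
\newcommand{\sM}{\overline{\mathcal{M}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{A short computation of the automorphisms of Hassett's moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of \textit{A. Massarenti} and \textit{M. Mella} on the automorphisms of Hassett's spaces $\M_{g,A[n]}$ and stacks $\sM_{g,A[n]}$. An automorphism is read off from the forgetful maps to $\M_{0,4}$, $\M_{1,2}$ or $\M_{g,1}$. The proof needs no induction on $n$ and no Cremona transformations. It assumes neither the unweighted case nor Royden's theorem.
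\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
To every vector of rational weights $A[n]=(a_1,\dots,a_n)$ with $0<a_i\leq 1$ and $2g-2+\sum a_i>0$, \textit{B. Hassett} \cite{Ha1} attached a compactification $\sM_{g,A[n]}$ of $\mathcal{M}_{g,n}$, with coarse space $\M_{g,A[n]}$. Unit weights give the Deligne--Mumford space. In genus zero, the steps of \textit{M. Kapranov}'s construction of $\M_{0,n}$ \cite{Ka} correspond to the weights
$$A_{r,s}[n]=(\underbrace{1/q,\dots,1/q}_{q},\,s/q,\,\underbrace{1,\dots,1}_{r}),\qquad q=n-r-1,\quad 1\leq r\leq n-3,\quad 1\leq s\leq q-1.$$

The group $\Aut(\M_{0,n})$ was found by \textit{A. Bruno} and \textit{M. Mella} \cite{BM}. \textit{A. Massarenti} \cite{Ma} treated $\M_{g,n}$ in positive genus, using \cite{GKM} and Royden's theorem \cite{Ro}. Building on both papers, Massarenti and Mella \cite{MM} proved the two theorems below, on which later work such as \cite{FM} relies. The ground field $\K$ is algebraically closed of characteristic zero.

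\begin{theoremn}\label{th0}
Let $n\geq 5$. Then
$$\Aut(\M_{0,A_{r,s}[n]})\cong
\begin{cases}
(\K^*)^{n-3}\rtimes(S_2\times S_{n-2}) & \text{if } r=1,\ s=n-3,\\
S_{n-r}\times S_r & \text{if } 2\leq r\leq n-4,\ s=1,\\
S_{n-r-1}\times S_r & \text{if } 2\leq r\leq n-4,\ 1<s<n-r-2,\\
S_{n-r-1}\times S_{r+1} & \text{if } 2\leq r\leq n-4,\ s=n-r-2,\\
S_n & \text{if } r=n-3.
\end{cases}$$
\end{theoremn}

Let $\cS_{A[n]}\subseteq S_n$ be the group generated by the admissible transpositions of Definition \ref{adm}.

\begin{theoremn}\label{thg}
Let $g\geq 1$ and let the weights be arbitrary.
\begin{itemize}
\item[-] For $2g-2+n\geq 3$, both $\M_{g,A[n]}$ and $\sM_{g,A[n]}$ have automorphism group $\cS_{A[n]}$.
\item[-] For $(g,n)=(1,2)$, the group is $(\K^*)^2$ for the coarse space and trivial for the stack.
\item[-] For $(g,n)=(1,1)$, the group is $PGL(2)$ for the coarse space and $\K^*$ for the stack.
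\end{itemize}
\end{theoremn}

We reprove both theorems. The idea of composing an automorphism with a forgetful map comes from \cite{BM}, \cite{Ma} and \cite{MM}. Those papers forget one marking, obtain a homomorphism to a symmetric group, and then analyze its kernel and image. We instead forget all the markings but four, two or one, according as $g=0$, $g=1$ or $g\geq 2$. These maps serve as coordinates, and they yield a formula for the automorphism at the generic point. In positive genus the weights then matter only in deciding which permutations are regular.

No earlier theorem on fibrations or automorphisms of moduli of curves is assumed. The classification of pencils on $\M_{0,n}$, which is the core of \cite{BM}, is obtained here from a single self-intersection number on a surface. In positive genus we need a small part of \cite[Theorem 0.9]{GKM}, and we derive it from standard inequalities by the method of that paper. Royden's theorem is replaced by direct arguments with the Weierstrass divisor of $\M_{2,1}$ and the divisor of elliptic tails of $\M_g$. Other borrowed ideas are credited where they occur.

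Section \ref{HAS} determines which permutations act on a Hassett space. Section \ref{FIB} proves the factorization theorem, and Section \ref{AUT} deduces Theorems \ref{th0} and \ref{thg}.

\section{Hassett's moduli spaces and admissible permutations}\label{HAS}
Write $N=\{1,\dots,n\}$, $A=A[n]$, $a_I=\sum_{i\in I}a_i$, and
$$\cL_A=\{I\subseteq N \;:\; |I|\geq 3,\ a_I\leq 1\}.$$
The stack $\sM_{g,A}$ parametrizes connected nodal curves $C$ of genus $g$ with smooth points $x_1,\dots,x_n$, such that $\omega_C(\sum a_ix_i)$ is ample and coinciding markings have total weight at most one. We use the following facts from \cite[Theorems 2.1, 4.1, 4.3 and Corollary 4.7]{Ha1}.
\begin{itemize}
\item[-] $\sM_{g,A}$ is a smooth proper Deligne--Mumford stack containing $\mathcal{M}_{g,n}$ as a dense open substack. Its coarse space is projective. It has quotient singularities, so it is normal and $\mathbb{Q}$-factorial.
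\item[-] If $Q\subseteq N$ and $2g-2+a_Q>0$, there is a forgetful morphism $\pi_Q$ which \emph{keeps} the markings in $Q$, with their weights.
\item[-] If $B\leq A$ entrywise, there is a reduction morphism $\sM_{g,A}\to\sM_{g,B}$ which collapses the rational tails of $B$-weight at most one. In particular there is a birational morphism $\rho:\M_{g,n}\to\M_{g,A}$.
\item[-] If moreover $\cL_A=\cL_B$, the reduction is an isomorphism.
\end{itemize}
The last fact holds for the stacks as well as for the coarse spaces. Only tails with two markings are collapsed, so the reduction is bijective on points and on stabilizers, and Zariski's main theorem applies.

We denote the boundary divisors by $\Delta_{irr}$ and $\Delta_{h,S}$, where $S$ is the set of markings on the side of genus $h$. A permutation $\sigma$ acts on $\mathcal{M}_{g,n}$ by $(C,x_1,\dots,x_n)\mapsto(C,x_{\sigma(1)},\dots,x_{\sigma(n)})$. If $2g-2+n\geq3$, a general curve has no nontrivial automorphism preserving a general set of $n$ points. So in this range $S_n$ acts faithfully on $M_{g,n}$, and the stack has trivial generic stabilizer.

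\begin{Definition}\label{adm}
The transposition $(i\,j)$ is \emph{admissible} if
$$a_i+a_H\leq 1\iff a_j+a_H\leq 1\qquad\text{for all } H\subseteq N\setminus\{i,j\}\text{ with }|H|\geq 2.$$
Equivalently, $(i\,j)$ preserves $\cL_A$. The admissible transpositions generate the group $\cS_A$.
\end{Definition}

This is \cite[Definition 3.3]{MM}, with the tacit condition that the indices be distinct made explicit.

\begin{Lemma}\label{chamber}
If $\cL_A=\cL_B$, the identity of $\mathcal{M}_{g,n}$ extends to an isomorphism $\sM_{g,A}\cong\sM_{g,B}$.
\end{Lemma}
\begin{proof}
All the vectors $A_t=(1-t)A+tB$, $t\in[0,1]$, define the same family $\cL$. Given $t$, so does a rational weight vector $A'$ whose entries are slightly smaller than those of $A_t$. For all rational $t'$ near $t$, the reduction $\sM_{g,A_{t'}}\to\sM_{g,A'}$ exists and is an isomorphism. We conclude because $[0,1]$ is connected.
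\end{proof}

In particular $\sM_{g,A}=\sM_{g,n}$ when $\cL_A$ is empty. This is always so if $n\leq 2$ or $(g,n)=(0,4)$.

\begin{Lemma}\label{perm}
For $\sigma\in S_n$ the following are equivalent:
\begin{itemize}
\item[$(a)$] $\sigma\in\cS_A$;
\item[$(b)$] $\sigma$ preserves $\cL_A$;
\item[$(c)$] $\sigma$ extends to an automorphism of $\sM_{g,A}$;
\item[$(d)$] $\sigma$ extends to an automorphism of $\M_{g,A}$.
\end{itemize}
\end{Lemma}
\begin{proof}
The implications $(a)\Rightarrow(b)$ and $(c)\Rightarrow(d)$ are clear, and $(b)\Rightarrow(c)$ follows from Lemma \ref{chamber}.

$(d)\Rightarrow(b)$. Let $|I|\geq 3$. If $g=0$ assume also $|I|\leq n-2$, since larger sets never lie in $\cL_A$. Take a general point of $\Delta_{0,I}\subset\M_{g,n}$ and move one marking of $I$ along the tail. The resulting curve is contracted by $\rho$ exactly when $I\in\cL_A$. By $(d)$, $\sigma$ permutes the curves contracted by $\rho$.

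$(b)\Rightarrow(a)$. Let $\nu(i)$ be the number of members of $\cL_A$ containing $i$. If $a_i\leq a_j$, replacing $j$ by $i$ injects the members containing $j$ but not $i$ into those containing $i$ but not $j$. If $\nu(i)=\nu(j)$, this injection is a bijection, so $(i\,j)$ is admissible. Since $\sigma$ preserves $\nu$, it is a product of such transpositions.
\end{proof}

See \cite{FHK} for an analogue of $(a)\Leftrightarrow(b)$ arising from tropical Hassett spaces.

\section{Fibrations of $\M_{g,A[n]}$}\label{FIB}
Set $m=4,2,1$ according as $g=0$, $g=1$, $g\geq 2$. For nonempty $Q$, the morphism $\pi_Q:\M_{g,n}\to\M_{g,|Q|}$ has a section $s$, obtained by attaching a fixed rational tail at one marking. Hence a morphism $f$ which is constant on the general fiber of $\pi_Q$ factors as $f=(f\circ s)\circ\pi_Q$.

We begin with a new proof of \cite[Theorem 3.7]{BM}.

\begin{Proposition}\label{pencil}
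Every nonconstant morphism $f:\M_{0,n}\to\P^1$ factors through some $\pi_Q$ with $|Q|=4$.
\end{Proposition}
\begin{proof}
We may assume $n\geq 5$. Let $d_i$ be the degree of $f$ on the fibers of the map forgetting $x_i$, and let $Q=\{i: d_i>0\}$. As a $PGL(2)$-invariant rational function of $x_1,\dots,x_n$, the map $f$ depends only on the variables indexed by $Q$. So $|Q|\geq4$, and we must prove equality.

Let $m_{ijk}\geq 0$ be the degree of $f$ on $\M_{0,4}\times\{pt\}\subset\Delta_{0,\{i,j,k\}}\cong\M_{0,4}\times\M_{0,n-2}$. The map forgetting $x_i$ is the universal curve over $\M_{0,n-1}$, and in one of its fibers a tail marked by $j,k$ is a curve of this type. A fiber with one such tail, and a fiber with two, give for distinct indices
\begin{equation}\label{tails}
m_{ijk}\leq d_i,\qquad m_{ijk}+m_{ihl}\leq d_i.
\end{equation}

Take distinct $i,j\in Q$ with $d_i\leq d_j$. A general fiber of the map forgetting $x_i$ and $x_j$ is the blow-up of $\P^1\times\P^1$ at the points $(x_k,x_k)$, $k\neq i,j$. On this surface $f^*\mathcal{O}(1)$ has degrees $d_i,d_j$ on the two rulings and $m_{ijk}$ on the exceptional curves. Its square is zero, and its degree on the strict transform of the diagonal is nonnegative. Therefore
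$$2d_id_j=\sum_k m_{ijk}^2\leq d_i\sum_k m_{ijk}\leq d_i(d_i+d_j)\leq 2d_id_j,$$
and equality holds throughout. Thus all the $d_i$ with $i\in Q$ equal one number $d$. Moreover $m_{ijk}=d$ for exactly two indices $k$, and these lie in $Q$ by (\ref{tails}).

Fix $i\in Q$, and join $j,k\in Q\setminus\{i\}$ by an edge when $m_{ijk}=d$. Every vertex of this graph has degree two, and by (\ref{tails}) no two edges are disjoint. So the graph is a triangle, and $|Q|=4$.
\end{proof}

Now let $g\geq1$ and $(g,n)\neq(1,1)$. Let $p$ be the forgetful map from $\M_{g,n}$ to $\M_g$, or to $\M_{1,1}$ if $g=1$. We call a complete irreducible curve in $\M_{g,n}$ \emph{interior} if it meets $M_{g,n}$. We need three standard facts on divisor classes.

First, by \cite{AC} every rational divisor class can be written as
$$D=a\lambda-b\,\delta_{irr}+\sum_i e_i\psi_i-\sum b_{h,S}\,\delta_{h,S},$$
with each boundary divisor occurring once. We put $b_{h,S}=b_{g-h,N\setminus S}$ and $b_{0,\{i\}}=e_i$. For $g=1$ one may take $b=0$ and all $e_i=0$.

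Second, if $D$ is nef, its degrees on the one-dimensional boundary strata give \cite[Theorem 2.1]{GKM}:
\begin{align}
a&\geq 12b-b_{1,\emptyset}, \label{F1}\\
b_{h,S\cup\{i\}}&\leq b_{h,S}+e_i && (h\leq g-1,\ i\notin S), \label{F2}\\
b_{h,S}&\geq 0 && (h\leq g-2), \label{F3}\\
b_{h,S}&\leq 2b && (1\leq h\leq g-1). \label{F4}
\end{align}

Third, let $g\geq2$. The class $\lambda$ defines the Torelli morphism from $\M_g$ to the Satake compactification, so it is positive on interior curves of $\M_g$. The class $\psi$ is positive on interior curves of $\M_{g,1}$ \cite{Ar}. On interior curves of $\M_g$ one has $(8g+4)\lambda\geq g\delta_{irr}+\sum_{h=1}^{\lfloor g/2\rfloor} 4h(g-h)\delta_h$ \cite{Mo}. It follows that
$$\mu=10\lambda-\delta_{irr}-2\sum_{h=1}^{\lfloor g/2\rfloor}\delta_h$$
is positive on these curves when $g\geq3$. When $g=2$ the class $\mu$ is zero \cite{AC}.

The next statement, and the method of its proof, are due to Gibney, Keel and Morrison; compare \cite[Theorem 0.9]{GKM}.

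\begin{Proposition}\label{nef}
Let $g\geq1$, and let $f$ be a nonconstant morphism from $\M_{g,n}$ to a projective variety.
\begin{itemize}
\item[$(a)$] Every interior curve contracted by $f$ is contracted by $p$.
\item[$(b)$] Either $f$ factors through $p$, or there is a set $Q$ with $|Q|=m$ such that every interior curve contracted by $f$ is contracted by $\pi_Q$.
\end{itemize}
\end{Proposition}
\begin{proof}
Let $D\neq0$ be the pull-back of an ample class, and let $\Gamma$ denote any interior curve with $D\cdot\Gamma=0$.

Suppose $g=1$, and write $D=a\lambda+\sum c_S\delta_{0,S}$. By (\ref{F1}) and (\ref{F2}) we have $0\leq c_S\leq c_T\leq a$ for $S\subseteq T$. So $a>0$ and $\lambda\cdot\Gamma=0$, which is $(a)$. If some $c_{\{i,j\}}$ is positive, $\Gamma$ misses every $\Delta_{0,S}$ with $i,j\in S$. Then $\pi_{\{i,j\}}(\Gamma)$ lies in a fiber of $\M_{1,2}\to\M_{1,1}$ and misses the zero section, so it is a point. If all the $c_{\{i,j\}}$ vanish, $D$ has degree zero on the curve obtained by moving any one marking of a general pointed curve. Then $f$ is constant on the general fiber of $p$, and factors through $p$.

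Suppose $g\geq2$. Since $\psi_i=\pi_{\{i\}}^*\psi+\sum_{S\ni i,\,|S|\geq2}\delta_{0,S}$, we have
$$D=\sum_i e_i\,\pi_{\{i\}}^*\psi+(a-10b)\lambda+b\,p^*\mu+\sum_{|S|\geq2}\Big(\sum_{i\in S}e_i-b_{0,S}\Big)\delta_{0,S}+\sum_{0<h<g}(2b-b_{h,S})\,\delta_{h,S}.$$
Omit the term $b\,p^*\mu=0$ if $g=2$. By (\ref{F1})--(\ref{F4}) all the coefficients are nonnegative; in particular
\begin{equation}\label{ten}
a-10b\geq 2b-b_{1,\emptyset}\geq0.
\end{equation}
Hence each term has degree zero on $\Gamma$. If some $e_i$ is positive, $\pi_{\{i\}}$ contracts $\Gamma$, which proves $(a)$ and $(b)$.

Assume that all the $e_i$ vanish. Then $b_{0,S}=0$ by (\ref{F2}) and (\ref{F3}). For $0<h<g$, inequality (\ref{F2}) for $h$ and for $g-h$ shows that $b_{h,S}$ does not depend on $S$. So $D$ is a pull-back by $p$. As $p$ has connected fibers and normal target, $f$ factors through $p$.

Finally, suppose that $p(\Gamma)$ is a curve. Then $\lambda\cdot\Gamma>0$, so $a=10b$, and $b_{1,\emptyset}=2b$ by (\ref{ten}). If $g=2$ this says $D=0$. If $g\geq3$, then $p^*\mu\cdot\Gamma>0$ gives $b=0$, and again $D=0$ by (\ref{F3}) and (\ref{F4}). This contradiction proves $(a)$.
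\end{proof}

\begin{Theorem}\label{fac}
Let $g\geq0$ and $\phi\in\Aut(\M_{g,A})$. For every $Q\subseteq N$ with $|Q|=m$ and $2g-2+a_Q>0$, there are a set $Q'$ with $|Q'|=m$ and an automorphism $\alpha_Q$ of $\M_{g,m}$ such that
$$\pi_Q\circ\phi\circ\rho=\alpha_Q\circ\pi_{Q'}.$$
The map $Q\mapsto Q'$ is injective.
\end{Theorem}
\begin{proof}
The morphism $f=\pi_Q\circ\phi\circ\rho:\M_{g,n}\to\M_{g,m}$ is surjective. Its general fiber is irreducible of dimension $n-m$ and meets $M_{g,n}$. If $g=0$, then $f$ factors through some $\pi_{Q'}$ by Proposition \ref{pencil}. If $g\geq1$, then $f$ cannot factor through $p$ for dimension reasons. By Proposition \ref{nef}$(b)$, its general fiber lies in a fiber of some $\pi_{Q'}$. The two fibers are irreducible of the same dimension, so they coincide, and again $f$ factors through $\pi_{Q'}$.

The resulting endomorphism $\alpha_Q$ of $\M_{g,m}$ is birational. Pull-back by $\alpha_Q$ is injective on $N^1(\M_{g,m})_{\mathbb{Q}}$, hence bijective, so $\alpha_Q$ contracts no curve. By Zariski's main theorem it is an automorphism. The last assertion holds because different maps $\pi_Q$ have different fibers.
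\end{proof}

\section{Automorphisms of $\M_{g,A[n]}$}\label{AUT}
We start in genus zero, where the argument applies to all weights with two entries equal to one. The comparison of cross-ratios in the proof goes back to work of Kaliman and Lin on $M_{0,n}$, see \cite{Li}.

\begin{Theorem}\label{zero}
Let $n\geq5$ and $a_{n-1}=a_n=1$. If $a_1+\dots+a_{n-2}>1$, then $\Aut(\M_{0,A})=\cS_A$. Otherwise $\Aut(\M_{0,A})\cong(\K^*)^{n-3}\rtimes(S_2\times S_{n-2})$.
\end{Theorem}
\begin{proof}
Write
$$[a,b;c,d]=\frac{(x_a-x_c)(x_b-x_d)}{(x_a-x_d)(x_b-x_c)}.$$
For distinct $i,j\leq n-2$, the function $u_{ij}=[i,j;n-1,n]$ is a forgetful morphism $\M_{0,A}\to\P^1$. It equals $x_i/x_j$ when $x_{n-1}=0$ and $x_n=\infty$. Its fiber over $0$ is reducible, since it contains the divisors $\Delta_{0,\{i,n-1\}}$ and $\Delta_{0,\{i,l,n-1\}}$ for any third index $l\leq n-2$. By symmetry, so is the fiber over $\infty$. If $a_1+\dots+a_{n-2}>1$, the fiber over $1$ is reducible too: it contains $\rho(\Delta_{0,\{i,j\}})$ and $\Delta_{0,\{1,\dots,n-2\}}$.

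Let $\phi$ be an automorphism, and apply Theorem \ref{fac} to $u_{ij}\circ\phi$. The fibers of $\pi_{Q'}$ over $M_{0,4}$ are irreducible, so the reducible fibers just found correspond to boundary points of $\M_{0,4}$. Hence $u_{ij}\circ\phi$ is a constant times a cross-ratio, and the constant is $1$ if $a_1+\dots+a_{n-2}>1$.

For $i\leq n-3$ put $w_i=u_{i,n-2}\circ\phi$, and let $Q_i$ be its set of four indices. The $w_i$ are algebraically independent. So the $Q_i$ are distinct, and no three of them lie in a set of five elements. Since $w_i/w_j=u_{ij}\circ\phi$ has four distinct linear factors, exactly two factors of $w_i$ cancel against factors of $w_j$. Thus $|Q_i\cap Q_j|=3$. Every $Q_i$ contains $T=Q_1\cap Q_2$, as otherwise it would lie in $Q_1\cup Q_2$. Write $Q_i=T\cup\{l_i\}$.

The factors of $w_i$ that cancel must be the two not involving $l_i$. They are therefore the same for all $i$, say $(x_b-x_d)/(x_b-x_c)$ with $T=\{b,c,d\}$. This gives
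$$w_i=t_i\,[l_i,b;c,d],\qquad t_i\in\K^*.$$
So $\phi=\tau\circ\sigma$ as birational maps, where $\sigma$ sends $1,\dots,n$ to $l_1,\dots,l_{n-3},b,c,d$, and $\tau$ multiplies the coordinates $u_{i,n-2}$ by the $t_i$.

If $a_1+\dots+a_{n-2}>1$, then $\tau$ is the identity and Lemma \ref{perm} concludes. Otherwise $\cL_A$ consists of the subsets of $\{1,\dots,n-2\}$ with at least three elements. Then $\M_{0,A}$ is the Losev--Manin space, a toric variety for the torus with coordinates $u_{i,n-2}$; see \cite{LM} and \cite[Section 6.4]{Ha1}. So every $\tau$ is an automorphism, and $\sigma\in\cS_A=S_2\times S_{n-2}$ by Lemma \ref{perm}. This group acts faithfully on the torus by group automorphisms, inverting and permuting $x_1,\dots,x_{n-2}$. This gives the semidirect product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th0}]
The marking $q+1$, of weight $s/q$, lies in no member of $\cL_A$ exactly when $s=q-1$. If $r=1$ and $s=n-3=q-1$, we may therefore raise its weight to $1$ by Lemma \ref{chamber}, and the second case of Theorem \ref{zero} applies.

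If $r\geq2$, the first case applies and it remains to compute $\cS_A$. For $r=n-3$ the family $\cL_A$ is empty, so $\cS_A=S_n$. For $r\leq n-4$ we have $\{1,\dots,q\}\in\cL_A$, while the last $r$ markings lie in no member of $\cL_A$. These two blocks can be permuted internally but not mixed. The marking $q+1$ joins the last block exactly when $s=q-1$. It joins the first exactly when $s=1$, since otherwise $\{2,\dots,q+1\}\notin\cL_A$.
\end{proof}

In positive genus we first examine the targets $\M_{g,m}$. That $\M_{1,2}$ is toric was observed in \cite{Ma}. Let $B\subset\M_{1,2}$ be the closure of the locus where $x_1-x_2$ has order two.

\begin{Proposition}\label{m12}
We have $\Aut(\M_{1,2})\cong(\K^*)^2$. Every automorphism preserves $\Delta_{0,\{1,2\}}$ and permutes the fibers of $p$. Only the identity preserves $B$.
\end{Proposition}
\begin{proof}
The stack $\sM_{1,2}$ is the universal Weierstrass curve $y^2=x^3+ax+b$. Divide by $y\mapsto-y$ and replace $x$ by homogeneous coordinates $(x:z)$. This presents $\M_{1,2}$ as the quotient of $(\mathbb{A}^2\setminus0)\times(\mathbb{A}^2\setminus0)$ by $(\K^*)^2$, where $a,b,x,z$ have degrees
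$$(2,0),\quad(3,0),\quad(1,1),\quad(0,1).$$
It is a toric surface with class group $\mathbb{Z}^2$ and homogeneous coordinate ring $\K[a,b,x,z]$ \cite{Co}. The four degrees are the indecomposable effective classes, so an automorphism permutes them linearly. It fixes the first two, which form the only proportional pair. It then fixes $(0,1)$, which spans the other edge of the effective cone, and hence all four.

Each of these classes contains just one effective divisor. So the automorphism multiplies the torus coordinates $s=az^2/x^2$ and $t=bz^3/x^3$ by constants, that is, it belongs to the torus. The remaining claims follow from $\Delta_{0,\{1,2\}}=\{z=0\}$, $p=(a^3:b^2)$ and $B=\overline{\{1+s+t=0\}}$.
\end{proof}

In the next proof the case $g\geq3$ follows \cite{Ma}. The rigidity of the Weierstrass divisor, proved along the way, is also known \cite{Ru}.

\begin{Proposition}\label{mg1}
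For $g\geq2$ the group $\Aut(\M_{g,1})$ is trivial.
\end{Proposition}
\begin{proof}
Let $\phi$ be an automorphism. The general fibers of $p\circ\phi^{\pm1}$ are interior curves, while $\pi_{\{1\}}$ is the identity. By Proposition \ref{nef}$(b)$, $\phi$ descends to an automorphism $\overline\phi$ of $\M_g$. If $g\geq3$, the fiber of $p$ over a general point $[C]$ is $C$. So $\phi$ maps this fiber to itself, and acts trivially on it because $\Aut(C)$ is trivial.

If $g=2$, the fiber is $C/\iota\cong\P^1$, where $\iota$ is the hyperelliptic involution. It meets the closure $W$ of the locus of Weierstrass points in the six branch points. These determine $C$ and have no projective symmetry. So the same argument applies once we know that $\phi(W)=W$.

The space $\M_2$ has Picard number two and two divisorial contractions \cite{Ha2}. The Torelli morphism contracts $\Delta_{irr}$ to a curve, and the morphism to the moduli space of binary sextics contracts $\Delta_1$ to a point. They give the two edges of the nef cone, and $\overline\phi$ cannot exchange them. So $\overline\phi$ acts trivially on $N^1(\M_2)$. The space $N^1(\M_{2,1})_{\mathbb{Q}}$ is spanned by the hyperplane $p^*N^1(\M_2)_{\mathbb{Q}}$ and the canonical class, which has degree $-2$ on the general fiber. Hence $\phi(W)$ is numerically equivalent to $W$.

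Let $\mathbb{F}_1$ be the blow-up of $\P^2$ at a point, $E$ its exceptional curve, and $L_1,\dots,L_5$ general lines. Each fiber of the ruling meets $R=E+L_1+\dots+L_5$ in six points, at most two of which coincide. Its double cover branched at these points is an irreducible stable curve of genus two. Marking a preimage of a variable point of the fiber defines a morphism $\gamma:\mathbb{F}_1\to\M_{2,1}$ with $\gamma^{-1}(W)=R$. Since $E^2<0$ and $E$ misses the $L_i$, we get $W\cdot\gamma_*E<0$. Therefore $\gamma(E)\subset\phi(W)$. As the lines vary, the curves $\gamma(E)$ cover a dense subset of the irreducible divisor $W$. So $\phi(W)=W$.
\end{proof}

The unpointed case follows from the one-pointed case. The first step of the proof is \cite[Corollary 0.12]{GKM}.

\begin{Proposition}\label{mg}
For $g\geq3$ the group $\Aut(\M_g)$ is trivial.
\end{Proposition}
\begin{proof}
Let $\phi$ be an automorphism and $t$ the Torelli morphism. Through a general point of each boundary divisor passes a curve contracted by $t$: move a branch of the node along a component of genus at least two. Its image under $\phi$ is contracted by $t\circ\phi^{-1}$, so it is not interior by Proposition \ref{nef}$(a)$. Thus $\phi$ preserves the reduced boundary $\Delta$.

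It follows that $\phi$ has finite order. Indeed, $(\M_g,\Delta)$ is log canonical, being locally a finite quotient of a normal crossing pair. For $g\geq4$ the class $K_{\M_g}+\Delta=13\lambda-\delta$ is ample. For $g=3$ we must subtract the hyperelliptic class $9\lambda-\delta_{irr}-3\delta_1$, which leaves the big class $4\lambda+2\delta_1$; see \cite{HM} for these formulas. So the smooth locus of $M_g$ is of log general type, and such a variety has finitely many automorphisms \cite[Theorem 11.12]{Ii}.

By Proposition \ref{nef}$(a)$, no $\M_{h,l}$ with $h\geq2$ maps onto $\P^1$, since $p$ would contract the components of a general fiber to points. Every boundary divisor other than $\Delta_1$ is a finite image of such a space, or of a product of two. So $\Delta_1$, with normalization $\M_{1,1}\times\M_{g-1,1}$, is the only one whose normalization maps onto $\P^1$. Hence $\phi(\Delta_1)=\Delta_1$, and the lift of $\phi$ to the normalization permutes the slices $\{j\}\times\M_{g-1,1}$. By Proposition \ref{mg1} this lift has the form $(j,y)\mapsto(\alpha(j),y)$.

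Let $C$ be a general curve of genus $g-2$ with elliptic tails of general moduli $j_1,j_2$ attached at two general points. Computing $\phi([C])$ from either tail gives $\{\alpha(j_1),j_2\}=\{j_1,\alpha(j_2)\}$. So $\alpha$ is the identity, and $\phi$ fixes $\Delta_1$ pointwise.

The group $\Aut(C)$ is generated by the involutions of the two tails. Each acts on the deformation space as a reflection in the smoothing parameter of its node. So $\M_g$ is smooth at $[C]$, and $\Delta_1$ has two transverse branches there. The differential of $\phi$ at $[C]$ is therefore the identity. Since $\phi$ has finite order, it is the identity.
\end{proof}

\begin{Theorem}\label{coarse}
If $g\geq1$ and $2g-2+n\geq3$, then $\Aut(\M_{g,A})=\cS_A$.
\end{Theorem}
\begin{proof}
By Proposition \ref{mg} we may assume $n\geq1$. Let $\phi$ be an automorphism, $(C,x_1,\dots,x_n)$ the geometric generic point of $\M_{g,A}$, and $(C',y_1,\dots,y_n)$ its image. By Lemma \ref{perm} it suffices to show that the second pointed curve is isomorphic to a relabeling of the first.

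\emph{The case $g\geq3$.} Theorem \ref{fac} and Proposition \ref{mg1} give a permutation $\sigma$ with $(C',y_i)\cong(C,x_{\sigma(i)})$ for all $i$. There is only one isomorphism $C'\cong C$, so we are done.

\emph{The case $g=2$.} In the same way we may take $C'=C$, with each $y_i$ equal to $x_{\sigma(i)}$ or to $\iota x_{\sigma(i)}$. We are done unless both possibilities occur. If they do, then for some $k\neq l$ the rational map
$$F:\M_{2,n}\dashrightarrow\M_{2,2},\qquad(C,x_1,\dots,x_n)\mapsto(C,x_k,\iota x_l)$$
is a morphism, being of the form $\pi_{\{i,j\}}\circ\phi\circ\rho$. We show that this is impossible.

Consider the family $y^2=(z^2-s^3)h(z)$ over $\K[[s]]$, with $h$ a general quartic. In the coordinates $u,v=z\pm y/\sqrt h$ at the node it reads $uv=s^3$, and $\iota$ exchanges $u$ and $v$. The minimal resolution replaces the node by a chain of two rational curves, with coordinates $u/s$ and $v/s$. For $c\in\K\setminus\{0,1\}$ take the sections
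$$x_k:(u,v)=(s,s^2),\qquad x_l:(u,v)=(s^2/c,cs),$$
and let the other markings be fixed sections through distinct smooth points of the central fiber. Then $x_k$ and $x_l$ meet different curves of the chain. Each of these has three special points, so the limit in $\M_{2,n}$ does not depend on $c$. But $x_k$ and $\iota x_l$ meet the same curve, at $u/s=1$ and $u/s=c$, while its nodes are at $0$ and $\infty$. So the limit of $F$ varies with $c$, a contradiction.

\emph{The case $g=1$.} We first show that the automorphisms $\alpha_Q$ of Theorem \ref{fac} are trivial. They permute the fibers over $\M_{1,1}$ by Proposition \ref{m12}, hence so does $\phi$. The fiber of $\M_{1,A}$ over a general $[E]$ is birational to the Kummer variety $\Km(E)=(E^n/E)/{\pm1}$, where $E$ acts diagonally. So $\phi$ induces a birational map $\Km(E)\dashrightarrow\Km(E')$.

The differences $\pm(x_i-x_j)$ define a finite morphism $\Km(E)\to\prod_Q(E/{\pm1})$, where $Q$ runs over all pairs. Our birational map covers the isomorphism between the products for $E$ and $E'$ given by the $\alpha_Q$. Since both Kummer varieties are normal and finite over these products, it is an isomorphism. As $n-1\geq2$, the singular points of $\Km(E)$ are the images of the $2$-torsion points. In each factor $E/{\pm1}$ they map onto the four branch points, which are cut out by $B\cup\Delta_{0,\{1,2\}}$. So each $\alpha_Q$ preserves $B$, and is trivial by Proposition \ref{m12}.

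We may now take $C'=C$, and every $y_i-y_j$ is a difference of two of the markings $x_k$. For $i<n$ write $y_i-y_n=x_{k_i}-x_{l_i}$; the pairs $(k_i,l_i)$ are distinct. At the generic point the classes $x_k-x_n$, $k<n$, are linearly independent over $\mathbb{Z}$. So the condition on $y_i-y_j$ forces $k_i=k_j$ or $l_i=l_j$. Since any two of the pairs agree in one coordinate, they all agree in the same coordinate. After applying an inversion of $C$ to the $y_i$ if necessary, all the $l_i$ equal one index $l$. A translation then carries $(y_1,\dots,y_n)$ to $(x_{k_1},\dots,x_{k_{n-1}},x_l)$.
\end{proof}

\subsubsection*{Automorphisms of $\sM_{g,A[n]}$}
As usual, $\Aut(\sM_{g,A})$ is the group of self-equivalences up to isomorphism.

\begin{proof}[Proof of Theorem \ref{thg}]
The coarse spaces are covered by Theorem \ref{coarse}, Proposition \ref{m12} and $\M_{1,1}\cong\P^1$.

For $(g,n)\neq(1,1)$ the generic stabilizer is trivial in all our cases, and then $\Aut(\sM_{g,A})\to\Aut(\M_{g,A})$ is injective; compare \cite[Proposition A.1]{FMN}. Indeed, an element $\Phi$ of the kernel is isomorphic to the identity over the dense open substack where stabilizers are trivial. This isomorphism extends, because $\operatorname{Isom}(\Phi,\mathrm{id})$ is finite over the normal stack $\sM_{g,A}$.

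If $2g-2+n\geq3$, the image is all of $\cS_A$ by Lemma \ref{perm}. If $(g,n)=(1,2)$, the divisors with nontrivial generic stabilizer are $B$ and $\Delta_{0,\{1,2\}}$. So the image preserves $B$, and it is trivial by Proposition \ref{m12}.

Finally, $\sM_{1,1}$ is the weighted projective stack $\P(4,6)$, with coordinates $a,b$. A self-equivalence preserves the positive generator of its Picard group $\mathbb{Z}$. It is therefore induced by a graded automorphism of $\K[a,b]$, which must rescale $a$ and $b$. Two rescalings give isomorphic self-equivalences exactly when they differ by some $(t^4,t^6)$. The group is thus $(\K^*)^2/\{(t^4,t^6)\}\cong\K^*$.
\end{proof}

\end{document}
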